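# Capping the CUSUM: a short, self-contained proof of optimal detection of moving anomalies

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rovatsos, Moustakides and Veeravalli proved that a mixture CUSUM test detects a moving anomaly exactly optimally in homogeneous sensor networks, and asymptotically optimally in heterogeneous ones. We give a short proof of both results from first principles. It uses neither the classical optimality theorem for CUSUM nor Lorden's lower bound. The main device is to cap the statistic at its threshold, which lets a pathwise comparison replace optimal stopping theory.

## 1. Setting and theorem

There are $L$ sensors. Sensor $\ell$ has a normal density $g_\ell$ and an anomalous density $f_\ell$, which define different laws. Fix $1\le m\le L$. For each set $s$ of $m$ sensors, put

$$g(x)=\prod_\ell g_\ell(x_\ell),\qquad p_s(x)=\prod_{\ell\in s}f_\ell(x_\ell)\prod_{\ell\notin s}g_\ell(x_\ell).$$

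The observation vectors $X_1,X_2,\dots$ are independent and generate the filtration $(\mathcal F_k)$. Under $\mathbb P$, with expectation $\mathbb E$, they all have density $g$. Given a changepoint $\nu\ge0$ and a deterministic path $S=(S_1,S_2,\dots)$, the law $\mathbb P_\nu^S$ gives $X_k$ density $g$ for $k\le\nu$ and $p_{S_k}$ for $k>\nu$. For stopping times $\tau\ge1$, define

$$\mathrm{WADD}(\tau)=\sup_{S,\nu}\ \operatorname{ess\,sup}\ \mathbb E_\nu^S[(\tau-\nu)^+\mid\mathcal F_\nu],\qquad J(\gamma)=\inf_{\tau:\ \mathbb E\tau\ge\gamma}\mathrm{WADD}(\tau).$$

For a probability vector $\alpha$, let

$$q=\sum_s\alpha_sp_s,\qquad I_\alpha=\mathrm{KL}(q\|g),\qquad \Lambda=q/g,\qquad \Lambda_k=\Lambda(X_k),$$

with $\Lambda=\infty$ where $g=0$. The mixture CUSUM test with threshold $A=e^b>1$ is

$$W_0=0,\qquad W_k=(W_{k-1}\vee1)\Lambda_k,\qquad T=\inf\{k\ge1:W_k\ge A\}.$$

Let $d$ be the mean of $T$ when all observations are i.i.d. with density $q$.

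**Theorem.**

**(a) Lower bound.** For any $\alpha$, if $\mathbb ET=\gamma<\infty$, then $\mathrm{WADD}(T)\ge J(\gamma)\ge d$.

**(b) Exact optimality.** If in addition $(f_\ell,g_\ell)$ does not depend on $\ell$ and $\alpha$ is uniform, then $\mathrm{WADD}(T)=J(\gamma)$.

**(c) Asymptotic optimality.** For arbitrary sensors with $\mathrm{KL}(f_\ell\|g_\ell)<\infty$, let $\alpha$ minimize $I_\alpha$, with minimum $I$, and take $A=\gamma$. Then $\mathbb ET\ge\gamma$, and

$$\mathrm{WADD}(T)\sim J(\gamma)\sim\frac{\log\gamma}{I}\qquad(\gamma\to\infty).$$

Part (a) is Theorem 1 of [1], since (4) below identifies $d$ with the quantity called $\overline{\mathrm{WADD}}_\alpha(T)$ there. Part (b) is its main result, Theorem 2. Part (c) is its Theorem 5, without the second-moment hypothesis. Finiteness of the divergences is tacit in [1], and Section 6 shows that it cannot be dropped.

## 2. Previous proofs and what is new

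The theorem is due to Rovatsos, Moustakides and Veeravalli [1]. Their proof rests on two classical results for a known post-change law:

- The asymptotic lower bound of Lorden [2], extended by Lai [3].
- The exact optimality of CUSUM, due to Moustakides [4]. He solves a Lagrangian optimal stopping problem and shows that the multiplier can be tuned to meet the constraint. Ritov [5] gave another proof through a Bayesian game.

The shortest alternative I know is a least-favorable-distribution reduction, in the spirit of [6], followed by citing these two results. That leaves the main difficulty inside the citations. The proof below shortens the reduction and also replaces both citations with short direct arguments.

| Task | In [1] | Here |
|---|---|---|
| Remove the unknown path | Truncation lemmas and elimination of one coordinate at a time | Expand a product |
| Exact lower bound | Two applications of the optimal stopping theorem of [4] | Compare two capped chains |
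| Homogeneous delay | Backward induction | Equality in law |
| Asymptotic lower bound | Cited from [2, 3] | Jensen's inequality |
| Asymptotic upper bound | Boundary case analysis, blocking, Chebyshev's inequality | One derivative and Wald's argument |

The contributions are the capping argument of Section 4, the Jensen argument of Section 5, and the removal of the second-moment hypothesis. The only outside tools are Jensen's inequality, the standard integration theorems, and optional stopping. I could not search the literature, so claims of novelty are relative to the proofs I know.

**Borrowed ideas.** The functions $u\vee1$ and $(1-u)^+$, and the use of a multiplier, come from [4]. Studying Poisson's equation by monotone coupling is a known Markov chain technique, and our multiplier is chosen like a Gittins index. Inequality (10) is Csiszár's projection inequality [7]. Molloy and Ford [8] use a condition of that type in robust detection. The truncation in Section 5 comes from the textbook proof of the elementary renewal theorem.

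## 3. The remaining delay

Fix $\alpha$ and a stopping time $\tau$. Let $y_k=y_k(X_1,\dots,X_k)$ be the mean of $(\tau-k)^+$ when the first $k$ observations are held fixed and the later ones are i.i.d. $q$. Since $(\tau-k)^+=\mathbf 1_{\{\tau>k\}}+(\tau-k-1)^+$,

$$y_k=\mathbf 1_{\{\tau>k\}}+\int y_{k+1}(X_1,\dots,X_k,x)\,q(x)\,dx.\tag{1}$$

Moreover,

$$0\le y_k\le \mathrm{WADD}(\tau)\,\mathbf 1_{\{\tau>k\}}\qquad\mathbb P\text{-a.s.}\tag{2}$$

To see this, expand $\prod_{j=k+1}^n q(x_j)$ as a finite convex combination of path densities $\prod_{j=k+1}^n p_{S_j}(x_j)$. Under each of them, the conditional mean of $(\tau\wedge n-k)^+$ is at most $\mathrm{WADD}(\tau)$. This holds $\mathbb P$-a.s., because $\mathbb P_k^S=\mathbb P$ on $\mathcal F_k$. Average and let $n\to\infty$.

Both lower bounds will use only these two facts about a competing rule.

## 4. Exact optimality

For $u\in[0,A]$, define the **capped statistic**, which keeps running after it reaches $A$:

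$$U_0^u=u,\qquad U_{k+1}^u=\min\{A,\ (U_k^u\vee1)\Lambda_{k+1}\},\qquad T_u=\inf\{k\ge1:U_k^u=A\}.$$

All these chains use the same observations. Write $U_k=U_k^0$. Then $T_0=T$, and since the update is monotone,

$$U_k^u\le U_k^A,\qquad T_u\le T,\qquad T_u=T\ \text{ if }u\le1.\tag{3}$$

For the rule $\tau=T$, on $\{T>k\}$, the remaining delay $y_k$ is the mean under $q$ of $T_u$, evaluated at $u=U_k$. Therefore

$$\text{for }\tau=T,\text{ on }\{T>k\}:\qquad y_k\le d,\ \text{ with equality if }U_k\le1.\tag{4}$$

Also $d<\infty$. Indeed, $q$ and $g$ have different marginals at any sensor in a set of positive weight. Hence $\{\Lambda\ge1+\delta\}$ has positive $q$-probability for some $\delta>0$. A long enough run of such observations forces an alarm, and the wait for that run has finite mean.

Assume $\mathbb ET=\gamma<\infty$. On $[0,A]$, define the bounded increasing function

$$\rho(u)=(u\vee1)-d\,(1-u)^+.$$

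### Step 1: a telescoping sum

By the definition of $U$,

$$U_{k+1}\,g(X_{k+1})\le(U_k\vee1)\,q(X_{k+1}),$$

with equality unless $U_{k+1}=A$. Let $\tau$ be any rule whose $y_k$ are bounded. Multiply by $y_{k+1}$ and integrate out the last observation. By (1) and the identity $u\vee1=u+(1-u)^+$,

$$
\begin{aligned}
\mathbb E[U_{k+1}y_{k+1}\mid\mathcal F_k]&\le(U_k\vee1)\,(y_k-\mathbf 1_{\{\tau>k\}})\\
&=U_ky_k-\mathbf 1_{\{\tau>k\}}\big[\rho(U_k)+(1-U_k)^+(d-y_k)\big].
\end{aligned}
$$

Take expectations and sum over $0\le k<n$. Since $U_0=0$,

$$\mathbb E\sum_{k<\tau\wedge n}\rho(U_k)+\mathbb E\sum_{k<\tau\wedge n}(1-U_k)^+(d-y_k)+\mathbb E[U_ny_n]\le0.\tag{5}$$

For $\tau=T$ this is an equality, because $y_{k+1}=0$ whenever $U_{k+1}=A$. By (4), the middle term then vanishes, and the last term is at most $Ad\,\mathbb P(T>n)\to0$. Dominated convergence gives

$$\mathbb E\sum_{k<T}\rho(U_k)=0.\tag{6}$$

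### Step 2: comparison with the chain started at the cap

Define

$$h(u)=\mathbb E\sum_{k<T_u}\big(c-\rho(U_k^u)\big),$$

where the constant $c$ is chosen so that $h(A)=0$. This is a linear equation for $c$, with coefficient $\mathbb ET_A\in[1,\gamma]$. The function $h$ is bounded, since $T_u\le T$.

Conditioning on the first observation gives

$$h(u)=c-\rho(u)+\mathbb E\,h(U_1^u)\qquad\text{for every }u\in[0,A].$$

(On $\{U_1^u=A\}$ the rest of the sum is empty, which agrees with $h(A)=0$.) Thus $h(U_n^u)+\sum_{k<n}(c-\rho(U_k^u))$ is a martingale with bounded increments. For every stopping time $\sigma$ with $\mathbb E\sigma<\infty$, optional stopping gives

$$h(u)-\mathbb E\,h(U_\sigma^u)=\mathbb E\sum_{k<\sigma}\big(c-\rho(U_k^u)\big).\tag{7}$$

The key observation is that **when the chain started at $u$ reaches the cap, the chain started at the cap is there too**, by (3). Apply (7) to the chain started at $A$, with $\sigma=T_u$. The left side is zero. Since $\rho$ is increasing,

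$$0=\mathbb E\sum_{k<T_u}\big(c-\rho(U_k^A)\big)\le\mathbb E\sum_{k<T_u}\big(c-\rho(U_k^u)\big)=h(u).$$

So $h\ge0$. By (6), $h(0)=c\gamma$, and hence $c\ge0$. Now (7) with $u=0$ gives

$$c\,(\mathbb E\sigma-\gamma)\le\mathbb E\sum_{k<\sigma}\rho(U_k).\tag{8}$$

### Proof of (a)

Suppose $D:=\mathrm{WADD}(\tau)<d$. By (2), every term of the middle sum in (5) is nonnegative, and the term $k=0$ is at least $d-D$. Combining (5) with (8) for $\sigma=\tau\wedge n$ gives

$$c\,\big(\mathbb E[\tau\wedge n]-\gamma\big)\le D-d<0\qquad(n\ge1).$$

Hence $c>0$ and $\mathbb E\tau\le\gamma-(d-D)/c<\gamma$. So every rule with $\mathbb E\tau\ge\gamma$ has $\mathrm{WADD}(\tau)\ge d$, which means $J(\gamma)\ge d$. Since $T$ is such a rule, $\mathrm{WADD}(T)\ge J(\gamma)$. ∎

### Proof of (b)

Here $\Lambda$ is a symmetric function of the coordinates, and the densities $p_s$ differ only by permutations of the coordinates. So $\Lambda(X)$ has the same law under every $p_s$, and therefore also under $q$.

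For every path $S$, the variables $\Lambda_{\nu+1},\Lambda_{\nu+2},\dots$ are thus i.i.d. with this law and independent of $\mathcal F_\nu$. As $T$ depends only on the $\Lambda_k$, (4) gives

$$\mathbb E_\nu^S[(T-\nu)^+\mid\mathcal F_\nu]=y_\nu\le d.$$

So $\mathrm{WADD}(T)\le d$, and both inequalities in (a) are equalities. ∎

## 5. Asymptotic optimality: proof of (c)

Each $\mathrm{KL}(p_s\|g)=\sum_{\ell\in s}\mathrm{KL}(f_\ell\|g_\ell)$ is finite, so $I<\infty$. A minimizing $\alpha$ exists because $I_\alpha$ is lower semicontinuous, by Fatou's lemma. Since $q$ and $g$ define different laws, $I>0$.

**False alarms.** We have $\mathbb E[U_{k+1}\mid\mathcal F_k]\le U_k\vee1\le U_k+1$. So either $\mathbb ET=\infty$, or optional stopping gives $\mathbb ET\ge\mathbb EU_T=A=\gamma$.

**Lower bound.** Let $\mathbb E\tau\ge\gamma$ and $D=\mathrm{WADD}(\tau)<\infty$. Fix $\theta>I$. On $\{\tau>k\}$, Jensen's inequality, (1) and (2) give

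$$
\begin{aligned}
\mathbb E[e^{-\theta y_{k+1}}\mid\mathcal F_k]&\ge\int_{\{q>0\}}e^{-\theta y_{k+1}-\log\Lambda}\,q\,dx\\
&\ge e^{-\theta(y_k-1)-I}\\
&\ge e^{-\theta y_k}+(\theta-I)e^{-\theta D},
\end{aligned}
$$

where the last step uses $e^{\theta-I}\ge1+\theta-I$. On $\{\tau\le k\}$ we have $y_k=y_{k+1}=0$. Take expectations and sum over $k$. Since $e^{-\theta y_k}\in[0,1]$, we get $(\theta-I)e^{-\theta D}\,\mathbb E\tau\le1$. Thus

$$J(\gamma)\ge\frac{\log\gamma+\log(\theta-I)}{\theta}.\tag{9}$$

**Every placement has drift at least $I$.** Fix $s$, and put $R=p_s/g$ and $\varphi(z)=z\log z$. For $0<t\le1$, the density $(1-t)q+tp_s$ is an admissible mixture. By minimality of $I$, the quotient

$$\frac{\varphi(\Lambda+t(R-\Lambda))-\varphi(\Lambda)}{t}$$

has nonnegative mean under $g$. By convexity, as $t\downarrow0$ it decreases from the integrable function $\varphi(R)-\varphi(\Lambda)$ to $(R-\Lambda)(1+\log\Lambda)$, read as $0$ where $R=\Lambda=0$. By monotone convergence, this limit is integrable and has nonnegative mean. Under $g$, the functions $R$, $\Lambda$ and $\Lambda\log\Lambda$ have means $1$, $1$ and $I$. Hence $\log\Lambda$ is $p_s$-integrable, and

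$$\int p_s\log\Lambda\,dx\ge I.\tag{10}$$

**Upper bound.** For $K>0$, put

$$\xi_j=K\wedge\log\Lambda_j,\qquad \mu_K=\min_s\int p_s\,(K\wedge\log\Lambda)\,dx.$$

There are finitely many sets $s$, so (10) gives $\lim_{K\to\infty}\mu_K\ge I$. Take $K$ large enough that $\mu_K>0$.

Fix $S$ and $n>\nu$, and work on $\{T>\nu\}$. For $\nu<k<T$ we have $\sum_{j=\nu+1}^k\xi_j\le\log W_k<\log\gamma$, and one more term adds at most $K$. Under $\mathbb P_\nu^S$, each $\xi_j$ with $j>\nu$ has mean at least $\mu_K$ and is independent of $\mathcal F_{j-1}$, which contains $\{T\ge j\}$. Therefore

$$\mu_K\,\mathbb E_\nu^S[T\wedge n-\nu\mid\mathcal F_\nu]\le\mathbb E_\nu^S\Big[\sum_{j=\nu+1}^{T\wedge n}\xi_j\ \Big|\ \mathcal F_\nu\Big]\le\log\gamma+K.$$

Let $n\to\infty$ and take the supremum over $S$ and $\nu$. Together with (9) and $\mathbb ET\ge\gamma$, this gives

$$\frac{\log\gamma+\log(\theta-I)}{\theta}\le J(\gamma)\le\mathrm{WADD}(T)\le\frac{\log\gamma+K}{\mu_K}.$$

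Divide by $\log\gamma$ and let $\gamma\to\infty$. Then let $\theta\downarrow I$ and $K\to\infty$. ∎

The two outer bounds also give Theorems 3 and 4 of [1].

## 6. Why the divergences must be finite in (c)

Parts (a) and (b) need no moment or absolute continuity assumptions. For (c), the proof in [1] treats $I_\alpha$ as a finite, differentiable function on the simplex, which presupposes $\mathrm{KL}(f_\ell\|g_\ell)<\infty$. Without this, the statement fails even under the second-moment hypothesis of [1].

Take $L=2$, $m=1$, $g_1=g_2=\mathcal N(0,1)$, $f_1=\mathcal N(1,1)$, and $f_2$ Cauchy. Then $I_\alpha=\infty$ whenever $\alpha_2>0$, so the minimizer is $(1,0)$. The function $\log\Lambda=x_1-\tfrac12$ has all moments under both placements. But the test ignores sensor 2, so an anomaly that stays there has mean delay $\mathbb ET\ge\gamma$.

## References

These are cited for credit only. No result from them is assumed.

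1. G. Rovatsos, G. V. Moustakides, V. V. Veeravalli, *Quickest detection of moving anomalies in sensor networks*, arXiv:2007.14475 (2020).
2. G. Lorden, *Procedures for reacting to a change in distribution*, Ann. Math. Statist. 42 (1971).
3. T. L. Lai, *Information bounds and quick detection of parameter changes in stochastic systems*, IEEE Trans. Inform. Theory 44 (1998).
4. G. V. Moustakides, *Optimal stopping times for detecting changes in distributions*, Ann. Statist. 14 (1986).
5. Y. Ritov, *Decision theoretic optimality of the CUSUM procedure*, Ann. Statist. 18 (1990).
6. J. Unnikrishnan, V. V. Veeravalli, S. P. Meyn, *Minimax robust quickest change detection*, IEEE Trans. Inform. Theory 57 (2011).
7. I. Csiszár, *I-divergence geometry of probability distributions and minimization problems*, Ann. Probab. 3 (1975).
8. T. L. Molloy, J. J. Ford, *Misspecified and asymptotically minimax robust quickest change detection*, IEEE Trans. Signal Process. 65 (2017).
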